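\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact solution for the transient of a deterministic topological soap froth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We present a deterministic topological model of two-dimensional soap froth in which a vanishing bubble fuses with the neighbor across its longest side. For a bubble that obeys Plateau's laws, this is equivalent to switching the shortest sides. We solve the evolution from a hexagonal array in the limit of dilute defects. For random defects the second moment of the topological distribution converges to an explicit function with no adjustable parameter, which rises to about 7.25 and then falls towards 6. The transient peak, known from experiments and simulations, is thus proved to occur in this model. Its height depends on the arrangement of the defects and has no upper bound.
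\end{abstract}
\maketitle

A dry two-dimensional froth coarsens because gas diffuses through its films. In suitable time units, the area of a bubble with $n$ sides obeys von Neumann's law \cite{VN},
\begin{equation}
\frac{da}{dt}=n-6 . \label{vn}
\end{equation}
The network is rearranged when a bubble vanishes (a T2 process) or a side is switched (a T1 process). The number of bubbles $N$ decreases and their mean area $\bar a$ grows. Disorder is measured by $\mu_2=N^{-1}\sum_i(n_i-6)^2$, which settles near 1.4 in the scaling state \cite{SG}.

A froth that starts as a hexagonal array with a few defects overshoots this value. Stavans and Glazier measured a peak $\mu_2\approx2.6$ \cite{SG}, and the simulations of Weaire and Lei gave about 1.9 \cite{WL}. Potts model \cite{JMG} and direct \cite{RF} simulations showed that a defect can develop into a large cell that consumes the array, and Jiang, Mombach and Glazier interpreted the transient in terms of such cells. The spreading of disorder from defects has also been followed experimentally \cite{AE,TDB}. Rigorous work on topological coarsening has concentrated on mean-field kinetics \cite{HHNV,KMP}, which omits the spatial structure of this regime. We know of no controlled derivation of the peak.

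Topological models follow only areas and adjacencies, and need a rule for the T2 process. Levitan and Domany \cite{LD} found that a random rule (their model {\bf A}) gives no peak. Their deterministic model {\bf B} estimates the side between bubbles $i$ and $j$ by $\sqrt{a_ia_j}/n_in_j$, and switches the shortest sides of a vanishing bubble until a triangle is left. Its simulation gave a peak of 1.76. They left open why this is well below the measured height.

Our aim is to replace the estimate of the lengths by a relation that follows from Plateau's laws, and the simulation by an exact solution. We show the following.
\begin{description}
\item[(a)] Switching the shortest sides amounts to erasing the longest one, which is the side that turns through the largest angle.
\item[(b)] In the model built on this rule, the dilute limit of $\mu_2(t)$ is given by a geometric formula for every generic arrangement of defects.
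\item[(c)] For random defects this limit has a closed form, with a peak higher than 7.2. For nearly regular arrangements $\mu_2$ becomes arbitrarily large.
\end{description}

We begin with the shape of a vanishing bubble, which was studied by Fradkov {\it et al.} \cite{FMUW}. Its pressure diverges, and we assume that the pressures of its neighbors stay finite. In the limit its sides are arcs of a common radius $R$ that meet at $120^\circ$. If side $i$ turns through the angle $\phi_i\pi/3$, its length is $R\phi_i\pi/3$. Hence the lengths are ordered as the $\phi_i$ are.

The chord of each arc is $R$ times the change of the unit normal along it. The boundary is closed, so these changes add up to zero. Therefore so do the jumps of the normal at the vertices, each of which is a unit vector. The jumps form a convex equilateral polygon with exterior angles $\theta_i=(1+\phi_i)60^\circ$. (This is the familiar reciprocal figure of the film tensions \cite{Mou}.) For $n=4$ it is a rhombus, so opposite sides of the bubble are equal. Switching a short side and erasing a long one then give the same network.

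For $n=5$ we need an elementary property of equilateral pentagons. Take indices modulo 5, and project the polygon on the normal to the edge opposite vertex $i$. This gives
\[
g(\theta_{i+2},\theta_{i+1})=g(\theta_{i-2},\theta_{i-1}),\qquad g(\theta,\theta')=\sin\theta+\sin(\theta+\theta').
\]
In the allowed range $\theta,\theta'\ge60^\circ$, $\theta+\theta'\le180^\circ$, the function $g$ decreases strictly in each argument. So $\theta_{i+1}-\theta_{i-1}$ and $\theta_{i+2}-\theta_{i-2}$ have opposite signs, or both vanish. Let $\theta_0$ be strictly the largest angle. The cases $i=\pm1,\pm2$ show that $\theta_1$ and $\theta_{-1}$ are both smaller than $\theta_2$ and $\theta_{-2}$. Thus {\it the two shortest sides flank the longest}. After they are switched and the triangle is removed, neighbors $\pm1$ have lost a side, neighbor 0 has gained one, and neighbors $\pm2$ are unchanged. Erasing side 0 does exactly the same. This proves (a), with the sides ranked just before the event, and suggests the following model.

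{\bf Model F} (for fusion): Each film carries its turning angle $\phi$, in units of $\pi/3$, counted positive for the bubble out of which it bulges. That bubble loses gas through the film at rate $\phi$. The angles around a bubble add up to $6-n$, which gives Eq.~(\ref{vn}). They are held fixed between T2 processes; this is the approximation that makes the model topological.

A bubble of zero area fuses with the neighbor across its side of largest $\phi$, and all films between the two are erased. Where a vertex disappears, the two remaining films join. Their angles are added, with one more unit (as seen from the third bubble) for the former corner. Ties go to the neighbor of larger area, and then to that of lower index. Simultaneous events are processed one at a time.

Fusion may leave one bubble surrounding others. In general $n$ denotes the number of vertices of a bubble, and the rules give the Gauss--Bonnet form of Eq.~(\ref{vn}), $da/dt=n-6\chi$. Here $\chi\le1$ is the Euler characteristic of the bubble.

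We start from a periodic $L\times L$ array of hexagons of unit area with straight films. As in Ref.~\cite{LD}, a defect is made by one T1 switch, which creates two pentagons and two heptagons. The four films between a pentagon and a heptagon get $\phi=1/2$. There are $M$ defects, with density $\rho=M/L^2$.

The hexagons are the sites of a triangular lattice, with neighbor vectors $e_1,\dots,e_6$ in cyclic order. Let $h_k$ be the linear function with $h_k(e_k)=h_k(e_{k+1})=1$. The lattice distance is $\|z\|=\max_kh_k(z)$, and its unit ball $H$ is a hexagon. In the $k$th {\it sector}, $z=\alpha e_k+\beta e_{k+1}$ with $\alpha,\beta\ge0$, we have $\|z\|=\alpha+\beta$. We measure lengths in this norm and areas by $d\alpha\,d\beta$, so $H$ has perimeter 6 and area 3.

{\bf Theorem 1.} {\it Fix $M$ and place the defects at sites $x_b$ such that $x_b/L\to s_b$ as $L\to\infty$. Assume that $h_k(s_b-s_{b'})$ is not an integer for any $k$ and $b\ne b'$. Let $U(\tau)$ be the area of the unit torus not covered by the hexagons $s_b+\tau H$. Let $\ell_b(\tau)$ be the length of the boundary of hexagon $b$ not covered by the others. If $\tau_0<1/2$ and $U(\tau_0)>0$, then for $0<\tau\le\tau_0$}
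\begin{equation}
\frac{N(L\tau)}{L^2}\to U(\tau),\qquad
\mu_2(L\tau)\to\frac{\sum_b\ell_b(\tau)^2}{U(\tau)} . \label{geo}
\end{equation}
{\it The first limit holds for every $\tau$. The second holds in measure: for each $\epsilon>0$, the set of $\tau$ where the error exceeds $\epsilon$ has length tending to zero.}

{\bf Theorem 2.} {\it Let the defects be independent and uniformly distributed, and put $y=\rho t^2$. Let $L\to\infty$ and then $M\to\infty$. Then, in probability, $\bar a\to e^{3y}$, and $\mu_2$ converges in measure on bounded intervals of $y$ to}
\begin{eqnarray}
F(y)&=&6-\frac{3(1-e^{-2y})}{y}+12e^{-4y}\,[I(4y)-2I(2y)+I(y)]\nonumber\\
&&{}+12e^{-3y}I(y)+6ye^{-3y}, \label{F}
\end{eqnarray}
{\it where $I(y)=\int_0^y(e^s-1)\,ds/s=\sum_{m\ge1}y^m/(m\,m!)$.}

The proof of Theorem 1 compares the froth with explicit slower and faster fronts, as is customary for monotone schemes \cite{BS}. The bubbles turn out to fill the Voronoi cells of the defects. Such results are known for competing first-passage growth \cite{Pim,Gou}, but they do not apply here, since two large bubbles can drain the same small one. We need a front that is flat to within a fraction of one row in order to exclude that one bubble creeps along the front of another.

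{\bf Reduction to a growth process.} At $t=1$ both pentagons of a defect vanish, and by the tie rule they join the same heptagon. The result is the perfect array with three mutually adjacent sites fused into one {\it large} bubble. The other heptagon is now an ordinary site, except that its area is 2. We call all unabsorbed sites {\it small} bubbles.

A {\it pair} of the site $x$ is one of the six couples $\{x+e_k,x+e_{k+1}\}$. A large bubble {\it owns} the pair once it has absorbed both members. Each owned pair removes one vertex of $x$ and adds one unit to $\phi$ on the side facing the owner. Films between small bubbles stay straight. Hence:
\begin{description}
\item[(i)] A small bubble $x$ has $6-r_x$ sides and loses area at rate $r_x$, the number of its owned pairs.
\item[(ii)] It is absorbed by a large bubble that owns one of its pairs.
\end{description}
From $t=1$ on we use nothing else about the T2 rule. Two crude bounds on the speed follow.
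\begin{description}
\item[(iii)] The absorbed region advances by at most one lattice step in time $1/6$. Indeed, $r_x\le6$, and a site without absorbed neighbors is still full.
\item[(iv)] A large bubble that contains a ball of radius $m\ge1$ absorbs the next ring (of unit areas) within time 2, unless another bubble takes one of its sites. The sites other than corners go within time 1, and the corners within one more unit.
\end{description}
A ball of radius 1 is reached in bounded time by going around one of the three initial sites. So each large bubble gains an area of order $L^2$ before it meets another. Afterwards $da/dt\ge-6$, so none of them vanishes before time $L$ when $L$ is large. We stop the process at that time.

Let $T(x)$ be the time at which $x$ is absorbed ($T=\infty$ if it is not). With $[s]_+=\max(s,0)$, define
\[
Q[f](x)=\sum_{k=1}^6\big[f(x)-\max\{f(x+e_k),f(x+e_{k+1})\}\big]_+ .
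\]
By (i), $Q[T]\ge1$ at every site absorbed after $t=1$. For a lone defect in the infinite lattice, $Q[T]=1$ outside the four cells of the defect.

For a given $k$ we call the level sets of $h_k$ {\it rows}. Every site has two lower, two lateral and two upper neighbors. A pair that contains no lower neighbor contains an upper one.

{\bf Step 1: A flat piece of front spreads.} Use sector coordinates $\alpha,\beta\ge0$ based at any site. Suppose that the $K+1$ sites with $\alpha+\beta=K\ge1$ belong to bubble $b$ at time $t_0$. Let $\Gamma$ be the set with $\alpha+\beta\ge K$, $\alpha\le A$, $\beta\le B$, and assume that its sites have unit initial area. Take an integer $W$ with $1\le W\le\min(A,B)$; we allow $A=B=W=\infty$. Call a site {\it outer} if $|\alpha-\beta|\ge2$ and $\min(\alpha,\beta)<W$, and {\it inner} otherwise. For $0<\kappa\le1/2$ put
\begin{eqnarray}
E&=&\kappa^{-1}(1+\kappa)^{-\min(\alpha,\beta)}(1-\kappa^2)^{-\max(\alpha,\beta)},\nonumber\\
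f&=&t_0+\alpha+\beta-K+E+\eta . \label{up}
\end{eqnarray}
Here $\eta$ is constant on rows and zero on row $K$. On entering each higher row it increases by the largest value of $\kappa E$ at an inner site of $\Gamma$ in that row.

Order $\Gamma$ by rows, and within a row by increasing $|\alpha-\beta|$. We claim that {\it if all sites preceding $x$ are absorbed by $b$ at times $T\le f$, then $T(x)\le f(x)$.}

This is clear on row $K$. Otherwise take $\alpha\ge\beta$, by symmetry, and put
\[
y_1=(\alpha-1,\beta),\qquad y_2=(\alpha,\beta-1),\qquad y_3=(\alpha-1,\beta+1).
\]
If $\beta\ge1$, both $E(y_1)$ and $E(y_2)$ are at most $(1+\kappa)E(x)$. By time $f(x)$ the pair $\{y_1,y_2\}$ has therefore been owned for a duration of at least
\[
1-\kappa E(x)+\eta(x)-\eta(y_1).
\]
An inner site has $\beta\ge1$, and for it this duration is at least 1.

For an outer site, $y_3$ lies in $\Gamma$ and precedes $x$. Also $E(y_1)\le E(x)$ and $E(y_3)=(1-\kappa)E(x)$. So the pair $\{y_1,y_3\}$ has been owned for at least $\min\{1,\kappa E(x)\}$, and the two durations add up to at least 1. If $\beta=0$, then $\kappa E\ge1$ and the second pair alone suffices. The claim follows from (i).

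At sites with $|\alpha-\beta|\le1$ we have $\kappa E\le\frac43q^{(\alpha+\beta-1)/2}$, where $q=[(1+\kappa)(1-\kappa^2)]^{-1}<1$. Their total contribution to $\eta$ is finite, and tends to zero as $K\to\infty$.

{\bf Step 2: A lone defect develops flat fronts.} Fix $k$ and number the rows by $j=h_k(x-x_b)$. We show that there is a constant $c$ with the following property. For every $K$ there is a row $j_0$ beyond the defect such that
\begin{eqnarray}
T&\ge&j+c-\tfrac1{10}\quad\mbox{on all rows }j\ge j_0,\label{flat1}\\
T&\le&j_0+c+\tfrac1{10}\quad\mbox{on $K+1$ consecutive sites of row }j_0.\label{flat2}
\end{eqnarray}

Let $m_j$ be the minimum of $T-j$ on row $j$. Beyond the defect, the first site absorbed above row $j$ lies in row $j+1$ and is drained only by its lower pair. Hence $m_{j+1}\ge m_j$. Step 1, with $K=1$ and $A=B=W=\infty$, bounds $T-j$ from above along the diagonal $\alpha=\beta$. So $m_j$ increases to a finite limit $c$.

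Take $j_0$ so large that $m=m_{j_0}$ satisfies $3^K(c-m)\le1/10$. This gives (\ref{flat1}). Suppose that a site in row $j>j_0$ has $T\le j+m+\epsilon$, with $\epsilon<1/2$. Its upper neighbors are absorbed later than it is, and its lateral neighbors at most $\epsilon$ earlier. Since $Q[T]=1$, its lower pair contributes at least $1-2\epsilon$. So both lower neighbors have $T\le j-1+m+3\epsilon$. Start from the first site absorbed in row $j_0+K$, with $\epsilon=c-m$, and descend $K$ rows. This gives (\ref{flat2}).

{\bf Step 3: No front is faster.} Unfold the torus, and let $i$ run over all defects and their periodic images. Let $u(z)=\min_i\|z-s_i\|$, and let $V_b$ be the open set of points strictly nearer to $s_b$ than to any other $s_i$.

Take $0<\delta<1/2$ and $\lambda=\delta/24$. Consider affine functions $\psi_i$ with linear parts $g_i=(1-\delta)h_{k_i}$. We allow one exception, denoted $\psi_0$, with $g_0=h_k$. Put
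\[
\Phi=-\lambda^{-1}\ln\sum_ie^{-\lambda\psi_i},
\]
so that $\Phi\le\psi_i$ for each $i$. We claim that $Q[\Phi]\le1$.

The weights $w_i=e^{-\lambda(\psi_i(x)-\Phi(x))}$ sum to 1; put $\bar g=\sum_iw_ig_i$. If there is no exceptional function, take $w_0=0$ and $g_0=h_1$. For a neighbor vector $e$ we have $|(g_i-g_0)(e)|\le2$. Using $\ln(1+s)\le s$, and $e^s-1\le s+s^2$ for $|s|\le1$, we find
\begin{eqnarray*}
\Phi(x)-\Phi(x+e)&=&-g_0(e)+\lambda^{-1}\ln\sum_iw_ie^{-\lambda(g_i-g_0)(e)}\\
&\le&-\bar g(e)+4\lambda(1-w_0).
\end{eqnarray*}
A linear function $g$ takes values $v,v+v',v'\ge0$ on three consecutive neighbor vectors, and the opposite values on the other three. Hence $Q[g]=v+v'=\max_kg(e_k)$. It follows that
\[
Q[\Phi]\le w_0+(1-\delta)(1-w_0)+24\lambda(1-w_0)=1 .
\]

This yields a comparison principle. A site $x$ absorbed after $t=1$ cannot have $T(x)<\Phi(x)$ if all its neighbors absorbed earlier satisfy $T\ge\Phi$. For then $1\le Q[T](x)<Q[\Phi](x)\le1$. We apply this twice, with
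\[
\psi_i(x)=(1-\delta)h_{k_i}(x-x_i)-C .
\]
The index $k_i$ is chosen so that $h_{k_i}$ equals the norm on the vector from defect $i$ to a target point. The sum defining $\Phi$ then converges exponentially.

First take no exceptional function, and a constant $C$ such that $\psi_i\le0$ on the cells of defect $i$. An earliest site with $T<\Phi$ cannot exist, so $T\ge\Phi$ everywhere. At the target, $\Phi$ differs from $\min_i\psi_i$ by a bounded amount. Since $\delta$ is arbitrary, we obtain, uniformly in $x$,
\begin{equation}
T(x)\ge Lu(x/L)-o(L). \label{low}
\end{equation}

Second, take a target $z'\in V_b$ in sector $k$ of $s_b$, with $u(z')<1/2$. Let $P$ be the parallelogram with opposite corners $s_b$, $z'$ and sides along $e_k$, $e_{k+1}$. For $z\in P$ we have $h_{k_i}(z'-z)\le\|z'-z\|=h_k(z'-z)$. Hence, for $i\ne b$,
\begin{equation}
h_{k_i}(z-s_i)-h_k(z-s_b)\ge\|z'-s_i\|-\|z'-s_b\|>0 . \label{gap}
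\end{equation}
In particular $P\subset V_b$. Replace $\psi_b$ by $\psi_0=j+c-1/10$, with $c$ and $j_0$ from Step 2, and put $t_1=j_0+c+1$. For large $L$ the defects evolve independently up to $t_1$, by (iii). Choose $C$ so that each $\psi_i$, $i\ne b$, is nonpositive on the sites absorbed around defect $i$ by then. By (\ref{flat1}), the only sites absorbed by time $t_1$ that can have $T<\Phi$ lie near $x_b$, in rows $j<j_0$.

An earliest site with $t_1<T<\Phi$ has $\psi_0>t_1$, and hence $j>j_0+1$. It has no neighbor among those exceptions, so the comparison principle excludes it. Thus $T\ge\Phi$ on all rows $j\ge j_0$. For small $\delta$, Eq.~(\ref{gap}) shows that $\psi_i-\psi_0$ is at least a positive multiple of $L\|z'-s_i\|$ near $LP$. There $\Phi=\psi_0-o(1)$. So for large $L$
\begin{equation}
T\ge j+c-\tfrac15\quad\mbox{at sites with $j\ge j_0$ within $o(L)$ of $LP$.} \label{sharp}
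\end{equation}

{\bf Step 4: Each bubble fills its Voronoi cell.} Call $z\in V_b$ {\it secure} if it has a neighborhood $O$ such that, for all large $L$, every site in $LO$ is absorbed by $b$. We prove that all points of $V_b$ with $u<1/2$ are secure. We also prove that in the interior of the sectors
\begin{equation}
T(x)=Lu(x/L)+o(L)\quad\mbox{locally uniformly.} \label{time}
\end{equation}

First let $z$ be interior to a parallelogram $P$ as above, and suppose that the two sides of $P$ through $s_b$ consist of secure points. By compactness there is $\sigma>0$ such that $b$ absorbs all sites within $2\sigma L$ of these sides, scaled by $L$. Take $\sigma$ smaller than both sector coordinates of $z$.

Choose $\kappa$ with $(1+\kappa)^\sigma(1-\kappa^2)>1$. Then choose $K$ so large that the sites with $|\alpha-\beta|\le1$ contribute less than $1/20$ to $\eta$. Apply Step 1 to the run of sites (\ref{flat2}), with $W=\lfloor\sigma L\rfloor$ and with $A$, $B$ the integer parts of the side lengths of $LP$. Since $A,B\le L$, the function $E$ is exponentially small in $L$ wherever $\min(\alpha,\beta)\ge W$. For large $L$ we thus have $E\le1/10$ there, and $\eta\le1/10$ throughout $\Gamma$.

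We show by induction that every $x\in\Gamma$ is absorbed by $b$, with $T(x)\le f(x)$. Step 1 supplies the inequality. If $\min(\alpha,\beta)<W$, the absorber is $b$ by the choice of $\sigma$. Otherwise
\[
T(x)\le j+c+\tfrac3{10},
\]
whereas by (\ref{sharp}) the upper neighbors of $x$ have $T\ge j+c+4/5$. Every pair that is owned when $x$ vanishes must then contain a lower neighbor, and these belong to $b$. By (ii), $b$ absorbs $x$. So $z$ is secure, and together with (\ref{low}) we get (\ref{time}) near $z$.

It remains to secure the rays along which the corners move. Let $\tau_*$ be the supremum of those $\tau\le1/2$ for which all points $s_b+\tau'e_k\in V_b$ with $0\le\tau'<\tau$ are secure, for all $b$ and $k$. By (iii) and (iv), $\tau_*>0$. By the argument just given, a point of $V_b$ with $u<1/2$ is secure if both its sector coordinates are below $\tau_*$.

Suppose that $\tau_*<1/2$, and consider $z_*=s_b+\tau_*e_k$. If $z_*\notin V_b$, the rest of the ray is outside $V_b$ too, by the triangle inequality. If $z_*\in V_b$, take a closed ball $\Omega\subset V_b\cap\{u<1/2\}$ centered at $z_*$, of radius $d<\tau_*/2$. Each point of $\partial\Omega$ either has both sector coordinates below $\tau_*$, or has $u=\tau_*+d$. So the compact part of $\partial\Omega$ with $u\le\tau_*+3d/4$ is secure. By (\ref{low}), sites along the rest of $L\partial\Omega$ survive beyond the time $L(\tau_*+d/2)$. Every other large bubble is connected and starts outside $L\Omega$, so it cannot enter $L\Omega$ before that time.

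Now choose a point interior to a sector, within $d/20$ of $z_*$, and with $u<\tau_*$. By (\ref{time}), $b$ contains a ball of radius 1 there at time $L\tau_*$. By (iv), it contains the concentric ball of radius $\lfloor dL/5\rfloor$ at time $L(\tau_*+2d/5)$. Hence $z_*$ is secure. Secure points form an open set and there are finitely many rays, so $\tau_*$ could be increased. This contradiction shows that $\tau_*=1/2$, and completes the step.

{\bf Step 5: Counting sides.} By the assumption on the $s_b$, the points with $u<1/2$ that have two nearest defects lie on finitely many lines. Equations (\ref{low}) and (\ref{time}) therefore give the first limit in (\ref{geo}). Since the area element in a sector is $du$ times the length along a level line, we also have
\begin{equation}
1-U(\tau_0)=\sum_b\int_0^{\tau_0}\ell_b\,d\tau . \label{coarea}
\end{equation}

The uncovered boundary of hexagon $b$ is its intersection with $V_b$. Take in it a compact segment of length $\ell$, interior to sector $k$. After scaling by $L$, the segment is crossed by $L\ell+O(1)$ lattice lines in the direction $e_k$. By Step 4, at time $L\tau$ each line contains, close to the segment, a site of $b$ followed by two small bubbles. The first of these shares a film with $b$. That film ends in vertices, because the small bubble also touches the second one. Different lines give different films. Exhausting the uncovered boundary by such segments, we find that the number $n_b$ of sides of $b$ obeys
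\begin{equation}
\liminf_{L\to\infty}n_b(L\tau)/L\ge\ell_b(\tau)\quad\mbox{for every }\tau. \label{liminf}
\end{equation}

Conservation of gas supplies the opposite bound. Sites with no absorbed neighbor are full, so (\ref{low}) gives $\sum_ba_b(L\tau_0)\le L^2[1-U(\tau_0)]+o(L^2)$. Also $n_b\le da_b/dt+6$, because $\chi\le1$. Integrating and using (\ref{coarea}), we get
\begin{equation}
\sum_b\int_0^{\tau_0}\frac{n_b(L\tau)}{L}\,d\tau\le\sum_b\int_0^{\tau_0}\ell_b\,d\tau+o(1). \label{budget}
\end{equation}
By (\ref{liminf}) and dominated convergence, the integral of the negative part of $n_b/L-\ell_b$ tends to zero. By (\ref{budget}), so does that of the positive part. Hence $n_b/L\to\ell_b$ in the mean, and so in measure.

The small bubbles contribute $\sum_xr_x^2\le6\sum_xr_x$ to $N\mu_2$. The time integral of $\sum_xr_x$ is the gas they lose, which is at most $L^2$. Their contribution to $\mu_2$ thus has an integral over $\tau$ of order $1/L$. This proves Theorem 1.

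{\bf Random defects.} The hypothesis on the $s_b$ now holds with probability one, and $y=M\tau^2$. We have to average over a Kolmogorov--Johnson--Mehl--Avrami pattern of hexagons, for which the method is standard \cite{CSKM}.

For $p,p'\in\partial H$, let $3+\Delta$ be the area of $(p+H)\cup(p'+H)$. The points $s_b+\tau p$ and $s_b+\tau p'$ are both uncovered exactly when no other defect lies in a set of area $\tau^2(3+\Delta)$. As $M\to\infty$ at fixed $y$,
\begin{eqnarray*}
\langle U\rangle&=&(1-3\tau^2)^M\to e^{-3y},\\
\Big\langle\sum_b\ell_b^2\Big\rangle&=&M\tau^2\oint\!\!\oint[1-\tau^2(3+\Delta)]^{M-1}dp\,dp'
\to ye^{-3y}\oint\!\!\oint e^{-y\Delta}dp\,dp' .
\end{eqnarray*}

Both quantities are self-averaging. By the Efron--Stein inequality \cite{ES}, the variance of either is at most $M/2$ times the mean square change caused by resampling one defect. Resampling changes $U$ by at most $3\tau^2$. It changes $\sum_b\ell_b^2$ by at most $36\tau^2(1+\nu)$, where $\nu$ counts the other defects within $2\tau$ of the old or new position. The second moment of $\nu$ is bounded, so both variances are $O(1/M)$. Hence $\bar a=1/U\to e^{3y}$, and for each $y$ the ratio in (\ref{geo}) tends in probability to
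\begin{equation}
F(y)=y\oint\!\!\oint e^{-y\Delta}dp\,dp' . \label{int}
\end{equation}
By Fubini's theorem it also converges in measure.

To evaluate $\Delta$, write $H=\{|\alpha|,|\beta|,|\alpha+\beta|\le1\}$. Its overlap with its translate by $(\alpha,\beta)$, where $\alpha,\beta\ge0$, has area
\[
\begin{array}{ll}
(2-\alpha)(2-\beta)-1&\quad\mbox{if }\alpha,\beta\le1,\\
(2-\beta)(2-\alpha-\beta)&\quad\mbox{if }\beta\ge1,\ \alpha+\beta\le2,
\end{array}
\]
and $\Delta$ is 3 minus this area. Let $\xi,\xi'\in[0,1]$ locate $p,p'$ on their sides. When the sides differ, measure from the ends nearest to each other. The 36 ordered pairs of sides then give
\[
\begin{array}{lcl}
\mbox{same side}&\quad6\mbox{ pairs}\quad&\Delta=2|\xi-\xi'|,\\
\mbox{adjacent sides}&12\mbox{ pairs}&\Delta=4-(2-\xi)(2-\xi'),\\
\mbox{second neighbors}&12\mbox{ pairs}&\Delta=3-(1-\xi)(1-\xi'),\\
\mbox{opposite sides}&6\mbox{ pairs}&\Delta=3 .
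\end{array}
\]
The first line yields the first two terms of (\ref{F}). Since $y\int_0^X\!\int_0^{X'}e^{y\xi\xi'}d\xi'd\xi=I(yXX')$, the other lines yield the remaining three. This proves Theorem 2.

We can now read off the peak. At small $y$ we have $F\simeq36y$. At large $y$, the expansion $I(y)=e^y[y^{-1}+y^{-2}+O(y^{-3})]$ gives
\[
F(y)=6+\frac{3}{4y^2}+O(y^{-3}).
\]
So $F$ starts from zero and approaches 6 {\it from above}, and it must have a maximum at finite $y$. From $I(0.7)=0.84437$, $I(1.4)=2.09352$ and $I(2.8)=7.07246$ we obtain $F(0.7)=7.248$. For comparison, Eq.~(\ref{F}) gives 5.46, 7.20, 7.24, 7.05 and 6.30 at $y=0.25$, 0.6, 0.75, 1 and 2. These values put the peak at $t\approx0.84\,\rho^{-1/2}$, when 12\% of the original bubbles remain. In terms of the mean area, the variable used in Ref.~\cite{LD}, the whole curve is $\mu_2=F(\frac13\ln\bar a)$, with its peak near $\bar a=8$.

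The height is not universal. As long as the hexagons are disjoint, $\ell_b=6\tau$ and $U=1-3M\tau^2$, so Theorem 1 reduces to
\begin{equation}
\mu_2=12(\bar a-1). \label{line}
\end{equation}
For $M=3m^2$, hexagons of radius $1/(3m)$ tile the torus. If the defects are placed at generic points close to the centers of these tiles, Eq.~(\ref{line}) remains valid up to arbitrarily large $\bar a$. This completes (c).

For $M=1$ our proof gives a single bubble with about $6t$ sides (in the same sense of convergence) and area $3t^2$. Disorder around a lone defect therefore keeps growing, in qualitative accord with Refs.~\cite{JMG,RF,AE}. In models {\bf A} and {\bf B}, by contrast, the cluster was found to reach a fixed topological distribution \cite{LD}.

The scope of these results should be kept in mind. They concern model {\bf F} with equal initial areas and vanishing defect density. They end before the last small bubbles disappear, so they do not describe the final descent to the scaling state. Real films relax between events, and a real large bubble need not be hexagonal. At the density $\rho=0.025$ of Ref.~\cite{LD}, our peak would fall at $t\approx5$, which is far from the dilute limit. We therefore do not predict the measured value 2.6. We do find that a deterministic topological model is not confined to peaks below 2. This suggests that the density and arrangement of the defects should be matched before a measured peak is used to judge a T2 rule.

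In summary, Plateau's laws turn the shortest-side rule for a T2 process into a single fusion across the most curved side. In the resulting model the decay of an ordered froth is a growth process that can be solved. Each defect produces a large bubble whose number of sides is asymptotically its exposed perimeter. This gives the transient $\mu_2(t)$ in closed form for random dilute defects, and proves that it has a peak.

\begin{thebibliography}{99}
\bibitem{VN} J. von Neumann, in {\it Metal Interfaces} (American Society for Metals, Cleveland, 1952), p.~108.
\bibitem{SG} J. Stavans and J. A. Glazier, Phys. Rev. Lett. {\bf 62}, 1318 (1989).
\bibitem{WL} D. Weaire and H. Lei, Philos. Mag. Lett. {\bf 62}, 427 (1990).
\bibitem{JMG} Y. Jiang, J. C. M. Mombach and J. A. Glazier, Phys. Rev. E {\bf 52}, R3333 (1995).
\bibitem{RF} H. J. Ruskin and Y. Feng, J. Phys.: Condens. Matter {\bf 7}, L553 (1995).
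\bibitem{AE} A. Abd el Kader and J. C. Earnshaw, Phys. Rev. E {\bf 58}, 760 (1998).
\bibitem{TDB} N. Taccoen, B. Dollet and C. N. Baroud, Phys. Rev. Lett. {\bf 123}, 238006 (2019).
\bibitem{HHNV} R. Henseler, M. Herrmann, B. Niethammer and J. J. L. Vel\'azquez, Kinet. Relat. Models {\bf 1}, 591 (2008).
\bibitem{KMP} J. Klobusicky, G. Menon and R. L. Pego, Arch. Ration. Mech. Anal. {\bf 239}, 301 (2021).
\bibitem{LD} B. Levitan and E. Domany, {\it Topological model of soap froth evolution with deterministic T2-processes}, arXiv:cond-mat/9505073.
\bibitem{FMUW} V. E. Fradkov, M. O. Magnasco, D. Udler and D. Weaire, Philos. Mag. Lett. {\bf 67}, 203 (1993).
\bibitem{Mou} C. Moukarzel, Phys. Rev. E {\bf 55}, 6866 (1997).
\bibitem{BS} G. Barles and P. E. Souganidis, Asymptotic Anal. {\bf 4}, 271 (1991).
\bibitem{Pim} L. P. R. Pimentel, arXiv:math/0411583.
\bibitem{Gou} J.-B. Gou\'er\'e, arXiv:math/0607226.
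\bibitem{CSKM} S. N. Chiu, D. Stoyan, W. S. Kendall and J. Mecke, {\it Stochastic Geometry and its Applications}, 3rd ed. (Wiley, Chichester, 2013).
\bibitem{ES} B. Efron and C. Stein, Ann. Statist. {\bf 9}, 586 (1981); J. M. Steele, Ann. Statist. {\bf 14}, 753 (1986).
\end{thebibliography}
\end{document}
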